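\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hd}[1]{\medskip\noindent\underline{#1}\ }

\begin{document}

\title{$\theta$-Hilbertian Spaces and Complex Interpolation of Couples.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A space obtained by complex interpolation of a family of finite dimensional
spaces embeds almost isometrically in a Calder\'on space $[Y_0,Y_1]_\theta$,
where $Y_0$ and $Y_1$ are direct integrals of the given spaces over two
complementary sets. Consequently Pisier's characterization of the subquotients
of $\theta$-Hilbertian spaces, proved for a class defined by families, holds for
the original class defined by couples, with the same $\theta$ and the same constants.
\end{abstract}

\maketitle

\section*{0. Introduction}

In \cite{Pi79} Pisier called a complex Banach space $\theta$-Hilbertian if it has
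the form $[Y,H]_\theta$ with $H$ a Hilbert space. Such spaces are now called
\emph{strictly} $\theta$-Hilbertian. Let $T$ be an $n\times n$ matrix. Write $\|T\|$
for its norm on $\ell_2^n$, $\|T\|_r$ for the norm of the matrix $(|T_{ik}|)$, and
$\|T\|_\theta$ for the norm obtained by complex interpolation from $\|\cdot\|_r$
(at $0$) and $\|\cdot\|$ (at $1$). If $X$ is strictly $\theta$-Hilbertian, the
operator $T_X$ which $T$ defines on $\ell_2^n(X)$ satisfies
\begin{equation}
\|T_X\|\le\|T\|_\theta\le\|T\|_r^{1-\theta}\|T\|^\theta. \tag{1}
\end{equation}
Estimates of this kind are used in the study of expanders and of strong
property (T); see \cite{La}, \cite{dlS}.

\medskip
Prompted by a question of V.~Lafforgue, Pisier proved a converse in his memoir
\cite{Pi10}. To do so he enlarged the class. A finite dimensional space is
\emph{$\theta$-Euclidean} if it arises, by the method of Coifman, Cwikel, Rochberg,
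Sagher and Weiss \cite{CCRSW}, from a family of norms on the unit circle which are
Euclidean on a set of normalized measure at least $\theta$. The
\emph{$\theta$-Hilbertian} spaces of \cite{Pi10} are the ultraproducts of these.
The first inequality in (1) characterizes their subquotients (quotients of
subspaces). The memoir does not decide whether the enlargement is needed, and we
know of no later answer. Families do behave differently from couples: already with
three spaces the result depends on how they are arranged on the circle
(Cwikel and Janson \cite{CJ}; see also Qiu \cite{Qi}).

\medskip
We show that couples suffice. The main result (sec.~3, theorem) concerns a family
$X(z)$ of finite dimensional spaces and an arbitrary measurable subset of the circle
of measure $\theta$. It says that the interpolated space $X(0)$ embeds almost
isometrically in $[Y_0,Y_1]_\theta$, where $Y_1$ is the direct integral of the
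family over that set and $Y_0$ the direct integral over its complement. In particular
\emph{every $\theta$-Hilbertian space is isometric to a subspace of an ultraproduct
of strictly $\theta$-Hilbertian spaces} (sec.~6.1), and
\begin{equation}
\|T\|_\theta=\sup\{\|T_X\|:\ X\text{ strictly $\theta$-Hilbertian}\}. \tag{2}
\end{equation}
A similar formula holds for the interpolation spaces between $B(\ell_{p_0}^n)$ and
$B(\ell_{p_1}^n)$ (sec.~4).

\medskip
The same construction gives a factorization theorem for operators between arbitrary
Banach spaces (sec.~5). With it we can also remove the ultraproduct from Pisier's
characterization, at the price of an arbitrarily small loss in $\theta$ and in the
constant (sec.~6.2). Whether this last loss can be avoided remains open (sec.~7).

\medskip
All of this rests on a fact about one scalar couple (sec.~2): multiplication by $z$
is an isometry of both endpoint spaces, but it is not bounded below on the
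interpolation space with parameter $\theta$. The $L^1$ version of this couple, for
two arcs, is essentially the one used by Peetre \cite[sec.~6.3]{Pe} in his proof of
Janson's orbit theorem \cite{Ja}. The step from averages to exact representations
in sec.~5 also has its counterpart in those papers. Making a variable structure
stationary by passing to functions of the parameter is familiar from Howland's
treatment of time dependent Hamiltonians \cite{Ho}. The passage between matrices and
Banach spaces in sec.~4 and sec.~6.2 follows Pisier \cite{Pi10}, who builds on
Kwapie\'n \cite{Kw} and Hernandez \cite{He}. We give these arguments in full, so that
no theorem of \cite{Pi10} is assumed.

\section*{1. The couple $\overline Y$ of a family.}

Let $m$ be normalized Lebesgue measure on the unit circle $\T$. We fix
$0<\theta<1$ and a measurable partition $\T=\Gamma_0\cup\Gamma_1$ with
$m(\Gamma_1)=\theta$. We also fix $1\le p_0,p_1<\infty$ and put
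$1/p=(1-\theta)/p_0+\theta/p_1$. The strip $\{0<\operatorname{Re}w<1\}$ is denoted
by $S$. For a couple $\overline Y=(Y_0,Y_1)$ we write
$\overline Y_\theta=[Y_0,Y_1]_\theta$.\footnote{See note $\langle1\rangle$.}

\medskip
Let $F$ be a Banach space. By a \emph{family} in $F$ we mean an assignment of a
Banach space $X(z)\subset F$, with norm $\|\cdot\|_z$, to each $z\in\T$, of one of
the following two kinds.

$1^\circ$ $X(z)=F=\C^n$ as vector spaces, $z\mapsto\|x\|_z$ is measurable for each $x$,
and $c^{-1}|x|\le\|x\|_z\le c|x|$ for some constant $c$.

$2^\circ$ $X(z)$ is constant on each piece of a finite measurable partition of $\T$,
and is continuously embedded in $F$.

\medskip
Let $Y_j$ $(j=0,1)$ be the Banach space of measurable functions $y$ on $\Gamma_j$
with $y(z)\in X(z)$ and
\[
\|y\|_{Y_j}=\Big(\int_{\Gamma_j}\|y(z)\|_z^{p_j}\,dm\Big)^{1/p_j}<\infty .
\]
In case $2^\circ$ this means a finite $\ell_{p_j}$-sum of Bochner spaces. We extend
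such functions by zero to all of $\T$.

Denote by $H^1(F)$ the closed subspace of $L^1(\T;F)$ consisting of the functions
whose negative Fourier coefficients vanish. We map $Y_0$ and $Y_1$ into
$L^1(\T;F)/H^1(F)$ by
\[
Y_0\ni y\mapsto -y+H^1(F),\qquad Y_1\ni y\mapsto y+H^1(F).
\]
Both maps are continuous. They are injective, because an $H^1$ function which
vanishes on a set of positive measure is zero. So $\overline Y=(Y_0,Y_1)$ is a
compatible couple. If $h\in H^1(F)$ and $h|_{\Gamma_j}\in Y_j$ for $j=0,1$, the two
restrictions define the same element $[h]$ of $Y_0\cap Y_1$. Every element of
$Y_0\cap Y_1$ arises in this way.

When $X(z)=F=\C$ with the usual norm we write $\overline L=(L_0,L_1)$ for this couple.

\medskip
Bounded holomorphic functions give maps between these couples. Let
$f=\sum h_kx_k$ be a finite sum with $h_k\in H^\infty$ and with each $x_k$ in all the
spaces $X(z)$. The map $M_fa=af$ takes $H^1$ into $H^1(F)$, so it is defined on the
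quotients, and it takes $L_j$ into $Y_j$. By interpolation
\begin{equation}
\|M_f:\overline L_\theta\to\overline Y_\theta\|\le
\operatorname*{ess\,sup}_{z\in\T}\|f(z)\|_z. \tag{1}
\end{equation}
Likewise, let $g=\sum h_k\xi_k$ with $\xi_k\in F^*$, and put $M^gy=\langle y,g\rangle$.
If $\|\cdot\|_z^*$ denotes the dual norm, then
\begin{equation}
\|M^g:\overline Y_\theta\to\overline L_\theta\|\le
\operatorname*{ess\,sup}_{z\in\T}\|g(z)\|_z^*. \tag{2}
\end{equation}
In particular $\|ha\|\le\|h\|_\infty\|a\|$ for $a\in\overline L_\theta$ and $h\in H^\infty$.

\medskip
For a family of kind $1^\circ$ the interpolated space $X(0)$ is $\C^n$ with the norm
\[
\|x\|_{X(0)}=\inf\Big\{\operatorname*{ess\,sup}_{z\in\T}\|f(z)\|_z:\
f\in H^\infty(\C^n),\ f(0)=x\Big\}.
\]
We use two facts from \cite{CCRSW}. First, for $f\in H^\infty(\C^n)$,
\begin{equation}
\|f(0)\|_{X(0)}\le\exp\int\log\|f(z)\|_z\,dm. \tag{3}
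\end{equation}
Second, the dual of $X(0)$ is isometrically the space interpolated from the dual norms.

\section*{2. Digression on multiplication by $z$.}

In this section only the scalar couple occurs. The letter $C$ denotes constants
which do not depend on $N$.

\hd{Lemma.} \emph{There are elements $a_N\in L_0\cap L_1$ such that, for large $N$,}
\[
\|a_N\|_{\overline L_\theta}=1,\qquad \delta_N:=\|za_N\|_{\overline L_\theta}\le C/N .
\]

\hd{Proof:} Let $\varphi$ be the holomorphic function in the disc whose real part is
the Poisson integral of $\mathbf 1_{\Gamma_1}$ and which has $\varphi(0)=\theta$. It
maps the disc into $S$. Its boundary values are finite a.e., and
$\operatorname{Re}\varphi=j$ a.e.\ on $\Gamma_j$. The function
\[
\kappa(w)=\frac{\sin\frac\pi2(w-\theta)}{\sin\frac\pi2(w+\theta)},
\qquad\text{with}\qquad
\kappa'(w)=\frac{\pi\sin\pi\theta}{2\sin^2\frac\pi2(w+\theta)},
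\]
maps $S$ conformally onto the disc. Both $\kappa'$ and $k(w)=\kappa(w)/(w-\theta)$ are
bounded on $\overline S$.

The function $b=\kappa\circ\varphi$ is inner and $b(0)=0$. Hence $\int b^l\,dm=0$ for
$l\ge1$, so $b$ preserves $m$. The distribution of $\varphi$ on the boundary of $S$ is
therefore $|\kappa'(w)|\,|dw|/2\pi$, which has a bounded density.

Put $u(w)=e^{N^2w^2}$ and $v(w)=wu(w)$. These functions are bounded on every vertical
strip. Thus $\zeta\mapsto u(\varphi-\zeta)$ and $\zeta\mapsto v(\varphi-\zeta)$ are
entire functions with values in $H^\infty$, bounded on $\overline S$. If
$\operatorname{Re}\zeta=j$, then $\varphi-\zeta$ is purely imaginary on $\Gamma_j$.
Since $u(it)=e^{-N^2t^2}$, we get for such $\zeta$ and for $1\le q\le\infty$
\begin{equation}
\|u(\varphi-\zeta)\|_{L^q(\Gamma_j)}\le CN^{-1/q},\qquad
\|v(\varphi-\zeta)\|_{L^q(\Gamma_j)}\le CN^{-1-1/q}. \tag{1}
\end{equation}
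As $b/z\in H^\infty$, we may define
\[
e_N=\big[(b/z)\,u(\varphi-\theta)\big]\in L_0\cap L_1 .
\]

\hd{Claim.} $\|ze_N\|_{\overline L_\theta}\le CN^{-1-1/p}$, and
$\|e_N\|_{\overline L_\theta}\ge C^{-1}N^{-1/p}$ for large $N$.

\hd{Proof} (of the claim): We have $b=(\varphi-\theta)k(\varphi)$. So $ze_N$ is the value
at $\zeta=\theta$ of the function $\zeta\mapsto[k(\varphi)v(\varphi-\zeta)]$. By (1) its
norm in $L_j$ on the line $\operatorname{Re}\zeta=j$ is at most $CN^{-1-1/p_j}$. This
gives the first estimate.

For the second, consider the functionals
\[
\lambda_\zeta(y)=\int_\T y\,z\,u(\varphi-\zeta)\,dm\qquad(\zeta\in\overline S).
\]
They vanish on $H^1$, so they are defined on $L^1/H^1$. By (1) and H\"older's
inequality, $\lambda_\zeta$ has norm at most $CN^{-1+1/p_j}$ on $L_j$ when
$\operatorname{Re}\zeta=j$. Apply the three lines theorem to
$\zeta\mapsto\lambda_\zeta(G(\zeta))$, for $G$ in Calder\'on's class of $\overline L$.
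It follows that $\lambda_\theta$ has norm at most $CN^{-1+1/p}$ on $\overline L_\theta$.

On the other hand, use that $b$ preserves $m$, that $\eta\,dm(\eta)=d\eta/2\pi i$ on
$\T$, and then Cauchy's theorem. We obtain
\begin{align*}
\lambda_\theta(e_N)&=\int_{\Gamma_1}b\,u(\varphi-\theta)^2\,dm
=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}\kappa'(w)\,u(w-\theta)^2\,dw\\
&=\frac1{2\pi}\int_{-\infty}^{\infty}\kappa'(\theta+it)\,e^{-2N^2t^2}\,dt .
\end{align*}
Since $\kappa'(\theta)\ne0$, the number $N\lambda_\theta(e_N)$ has a nonzero limit. The
second estimate follows. $\square$

\medskip
The lemma is obtained by taking $a_N=e_N/\|e_N\|_{\overline L_\theta}$. $\square$

\medskip
Every $h\in H^\infty$ can be written $h=h(0)+zh_1$ with
$\|h_1\|_\infty\le2\|h\|_\infty$. Hence the $a_N$ are approximate eigenvectors for
all of $H^\infty$:
\begin{equation}
\|ha_N-h(0)a_N\|_{\overline L_\theta}\le2\delta_N\|h\|_\infty . \tag{2}
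\end{equation}

\section*{3. Return to families. The embedding of $X(0)$ in $\overline Y_\theta$.}

For $x\in\C^n$ we write $a_N\otimes x$ for $M_xa_N$, where $x$ is regarded as a
constant function. This element depends linearly on $x$.

\hd{Theorem.} \emph{Let $X(z)$ be a family of kind $1^\circ$, with constant $c$, and let
$\overline Y$ be its couple. Then for all $x\in\C^n$}
\[
(1-2c^2\delta_N)\|x\|_{X(0)}\le\|a_N\otimes x\|_{\overline Y_\theta}
\le(1+2c^2\delta_N)\|x\|_{X(0)} .
\]
\emph{Thus for every $\varepsilon>0$ the space $X(0)$ is $(1+\varepsilon)$-isomorphic to a
subspace of $[Y_0,Y_1]_\theta$.}

\hd{Proof:} Let $\|x\|_{X(0)}=1$ and $\rho>1$. By the maximum principle $|x|\le c$, so
$\|x\|_z\le c^2$ on $\T$.

Choose $f\in H^\infty(\C^n)$ with $f(0)=x$ and $\|f(z)\|_z\le\rho$ a.e. Then $f=x+zf_1$,
where $f_1\in H^\infty(\C^n)$ and $\|f_1(z)\|_z\le\rho+c^2$ a.e. We have
\[
a_N\otimes x=M_fa_N-M_{f_1}(za_N).
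\]
By formula (1) of sec.~1 the norm of this element is at most $\rho+(\rho+c^2)\delta_N$.

By duality there is $g\in H^\infty(\C^n)$ with $\langle x,g(0)\rangle=1$ and
$\|g(z)\|_z^*\le\rho$ a.e. The function $h=\langle x,g\rangle$ has $h(0)=1$ and
$\|h\|_\infty\le\rho c^2$, and $M^g(a_N\otimes x)=ha_N$. Formula (2) of sec.~1 and
formula (2) of sec.~2 give
\[
\rho\,\|a_N\otimes x\|_{\overline Y_\theta}\ge\|ha_N\|_{\overline L_\theta}
\ge1-2\rho c^2\delta_N .
\]
Now let $\rho\to1$ in both estimates. $\square$

\hd{Remark.} The nearly extremal function $f$ depends nonlinearly on $x$. The embedding
is linear nevertheless, because two choices of $f$ differ by a multiple of $z$, and
$za_N$ is small.

\section*{4. A description of interpolation spaces of matrices.}

Let $1\le q<\infty$. A class of Banach spaces will be called a \emph{$q$-class} if it
contains $\C$ and is stable under isometries, quotients, countable $\ell_q$-sums and
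the operation $X\mapsto L^q(\mu;X)$. All Banach spaces form a $q$-class, and so do the
quotients of $L^q$ spaces. The Hilbert spaces form a $2$-class.

In this section and the next, $\mathcal C_j$ is a $p_j$-class $(j=0,1)$. We denote by
$\mathcal C_\theta$ the class of all spaces $[Y_0,Y_1]_\theta$ with $Y_j\in\mathcal C_j$.
We take $\Gamma_0$ and $\Gamma_1$ to be arcs. Then $\varphi$ is a conformal map onto $S$,
and we use it to transfer Calder\'on's functions to the disc. For an $n\times n$ matrix
$T$ put
\[
N_j(T)=\sup_{X\in\mathcal C_j}\|T_X:\ell_{p_j}^n(X)\to\ell_{p_j}^n(X)\|,
\]
and let $N_\theta$ be the norm obtained from $N_0$ and $N_1$ by complex interpolation.

\hd{Theorem.} $\displaystyle
N_\theta(T)=\sup_{X\in\mathcal C_\theta}\|T_X:\ell_p^n(X)\to\ell_p^n(X)\|$.

\hd{Proof:} The supremum is at most $N_\theta(T)$, by Calder\'on's bilinear
interpolation theorem. For the opposite inequality we use the pairing
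$\langle T,v\rangle=\sum T_{ik}v_{ik}$. We write $v_k$ for the $k$th column of $v$, and
$e_i^*$ for the coordinate functionals on $\C^n$.

\hd{Claim.} If $N_j^*(v)<1$, there is a norm on $\C^n$ which makes it a member of
$\mathcal C_j$ and for which
\begin{equation}
\big\|(\|v_k\|)_k\big\|_{p_j}<1,\qquad\big\|(\|e_i^*\|^*)_i\big\|_{p_j'}<1. \tag{1}
\end{equation}

\hd{Proof} (of the claim): Consider the matrices $(\xi_i(x_k))$, where
$X\in\mathcal C_j$, $(x_k)$ lies in the open unit ball of $\ell_{p_j}^n(X)$, and
$(\xi_i)$ lies in that of $\ell_{p_j'}^n(X^*)$. Taking $\ell_{p_j}$-sums shows that they
form a convex set. It is balanced and its support function is $N_j$, so it contains the
open unit ball of $N_j^*$. Thus $v_{ik}=\xi_i(x_k)$.

Replace $X$ by $X\oplus_{p_j}\ell_{p_j}^n$ and $\xi_i$ by $(\xi_i,\varepsilon e_i^*)$, with
$\varepsilon$ small. Then $(\xi_1,\dots,\xi_n)$ maps $X$ onto $\C^n$ and $x_k$ to $v_k$.
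The quotient norm on $\C^n$ satisfies (1). $\square$

\hd{Proof} (of the theorem, continued): Let $N_\theta^*(v)<1$. By Calder\'on's duality
theorem $v=v(0)$, where $v(z)$ is holomorphic in the disc, continuous on its closure,
and $N_j^*(v(z))<1$ on the closed arc $\overline\Gamma_j$.

Apply the claim at each point of $\overline\Gamma_j$. For a fixed norm the inequalities
(1) persist at nearby points. By compactness we get a family $X(z)$ with finitely many
values such that, for $z\in\Gamma_j$, the space $X(z)$ is in $\mathcal C_j$ and (1) holds
for $v(z)$. Its couple has $Y_j\in\mathcal C_j$.

By formula (3) of sec.~1, $\|v_k\|_{X(0)}\le\alpha_{0,k}^{1-\theta}\alpha_{1,k}^\theta$,
where $\alpha_{j,k}$ is the geometric mean of $\|v_k(z)\|_z$ over $\Gamma_j$. Jensen's
inequality gives $\|(\alpha_{j,k})_k\|_{p_j}\le1$. By H\"older's inequality, $(v_k)$ lies
in the unit ball of $\ell_p^n(X(0))$. In the same way $(e_i^*)$ lies in the unit ball of
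$\ell_{p'}^n(X(0)^*)$. Therefore
\[
|\langle T,v\rangle|=\Big|\sum_ie_i^*\Big(\sum_kT_{ik}v_k\Big)\Big|
\le\|T_{X(0)}\|\le\|T_{\overline Y_\theta}\| ,
\]
where the last step is the theorem of sec.~3. $\square$

\medskip
Take $p_0=p_1=2$, with $\mathcal C_0$ all Banach spaces and $\mathcal C_1$ the Hilbert
spaces. Then $N_0=\|\cdot\|_r$ and $N_1=\|\cdot\|$, and we obtain formula (2) of the
Introduction. If instead $\mathcal C_j$ consists of the quotients of $L^{p_j}$ spaces,
then $N_j$ is the operator norm on $\ell_{p_j}^n$, and we obtain the following.

\hd{Corollary} (cf.\ \cite{Pi10}, where families are used). \emph{The norm of $T$ in
$[B(\ell_{p_0}^n),B(\ell_{p_1}^n)]_\theta$ is the supremum of its norms on
$\ell_p^n([Y_0,Y_1]_\theta)$, taken over all couples in which $Y_j$ is a quotient of an
$L^{p_j}$ space.}

\section*{5. Factorization through $\overline Y_\theta$.}

Let $E$ and $F$ be arbitrary Banach spaces. For an operator $U:E\to F$ and for
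$s\in\{0,1,\theta\}$ put $\nu_s(U)=\inf\|A\|\|B\|$, the infimum being over all
factorizations $U=BA$ through a member of $\mathcal C_s$.

Each $\nu_s$ dominates the operator norm and is countably subadditive. To see the
latter, form the $\ell_q$-sum of the given factorizations, with $q=p_0,p_1,p$
respectively, after scaling them so that $\|A_k\|=c_k^{1/q}$ and $\|B_k\|=c_k^{1/q'}$.
In particular $\mathcal I_j=\{U:\nu_j(U)<\infty\}$ is a Banach space for $j=0,1$, and
$(\mathcal I_0,\mathcal I_1)$ is a couple.

\hd{Theorem.} \emph{Every $U\in[\mathcal I_0,\mathcal I_1]_\theta$ factors through a space
$[Y_0,Y_1]_\theta$ with $Y_j\in\mathcal C_j$, and
$\nu_\theta(U)\le\|U\|_{[\mathcal I_0,\mathcal I_1]_\theta}$.}

\hd{Proof:} Call $Z$ \emph{$j$-admissible} if $Z\in\mathcal C_j$ and $Z\subset F$ with
contractive inclusion. Dividing by the kernel of $B$, we see that $\nu_j(U)$ is the
infimum of $\|U:E\to Z\|$ over the $j$-admissible $Z$. Interpolation between a
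$0$-admissible and a $1$-admissible space then gives
\begin{equation}
\nu_\theta(U)\le\max(\nu_0(U),\nu_1(U))\qquad(U\in\mathcal I_0\cap\mathcal I_1). \tag{1}
\end{equation}

\hd{Claim.} Let $U(z)=\sum_{k=1}^nh_k(z)U_k$, with $h_k$ in the disc algebra and
$U_k\in\mathcal I_0\cap\mathcal I_1$. If $\nu_j(U(z))<1$ on $\overline\Gamma_j$ for
$j=0,1$, then $\nu_\theta(U(0))\le1$.

\hd{Proof} (of the claim): Fix $z_0\in\overline\Gamma_j$. Choose $j$-admissible spaces
$Z_0,\dots,Z_n$ such that $\|U(z_0):E\to Z_0\|<1$ and $U_k:E\to Z_k$ is bounded for
$k\ge1$. Let $Z$ be the image of their $\ell_{p_j}$-sum under the contraction
\[
(y_0,\dots,y_n)\mapsto(1-n\varepsilon)y_0+\varepsilon(y_1+\dots+y_n)\in F,
\]
with the quotient norm. Then $Z$ is $j$-admissible and every $U_k:E\to Z$ is bounded.
If $\varepsilon$ is small, $\|U(z):E\to Z\|<1$ at $z=z_0$, and hence near $z_0$.

By compactness we get a family of kind $2^\circ$ such that $X(z)$ is $j$-admissible on
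$\Gamma_j$ and $\|U(z):E\to X(z)\|\le1$ on $\T$. Its couple has $Y_j\in\mathcal C_j$.
Define $A:E\to\overline Y_\theta$ by $Ax=M_{U(\cdot)x}\,a_N$. By formula (1) of sec.~1,
$\|A\|\le1$.

Choose a functional $\ell$ of norm $1$ on $\overline L_\theta$ with $\ell(a_N)=1$. By the
Hahn--Banach theorem there is a function $\psi$, with
$\psi|_{\Gamma_j}\in L^{p_j'}(\Gamma_j)$, such that $\ell([h])=\int h\psi\,dm$ for
$[h]\in L_0\cap L_1$. For $[h]\in Y_0\cap Y_1$ put
\[
B[h]=\int h\psi\,dm\in F .
\]
If $\xi$ is in the unit ball of $F^*$, then $\xi(B[h])=\ell(M^\xi[h])$. By formula (2) of
sec.~1 and the density of $Y_0\cap Y_1$, the map $B$ extends to a contraction
$\overline Y_\theta\to F$. Finally
\[
BA=\sum_k\ell(h_ka_N)\,U_k ,
\]
and $|\ell(h_ka_N)-h_k(0)|\le2\delta_N\|h_k\|_\infty$ by formula (2) of sec.~2. So (1)
gives $\nu_\theta(U(0))\le1+O(\delta_N)$. Let $N\to\infty$. $\square$

\hd{Proof} (of the theorem, continued): Let $U=G(\theta)$, where $G$ is in Calder\'on's
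class, vanishes at infinity and has norm less than $1$. By Calder\'on's density lemma,
$G=\sum G_l$ with $\sum\|G_l\|<1$, where each $G_l$ vanishes at infinity and takes its
values in a finite dimensional subspace of $\mathcal I_0\cap\mathcal I_1$. The claim,
applied to multiples of $G_l\circ\varphi$, gives $\nu_\theta(G_l(\theta))\le\|G_l\|$.
Hence $\nu_\theta(U)<1$. $\square$

\section*{6. Applications to $\theta$-Hilbertian spaces.}

From now on $p_0=p_1=2$, $\mathcal C_0$ consists of all Banach spaces and $\mathcal C_1$
of the Hilbert spaces. Thus $\mathcal C_\theta$ is the class of strictly
$\theta$-Hilbertian spaces.

\hd{6.1.} We first compare the two definitions.

\hd{Proposition.} \emph{For every $\varepsilon>0$, each $\theta$-Euclidean space is
$(1+\varepsilon)$-isomorphic to a subspace of a strictly $\theta$-Hilbertian space. Each
$\theta$-Hilbertian space is isometric to a subspace of an ultraproduct of strictly
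$\theta$-Hilbertian spaces.}

\hd{Proof:} We may assume that the defining family is of kind
$1^\circ$.\footnote{See note $\langle2\rangle$.} Take for $\Gamma_1$ a set of measure
$\theta$ on which the norms are Euclidean. Then $Y_1$ is a Hilbert space, and the theorem
of sec.~3 gives the first assertion. It follows that an ultraproduct of
$\theta$-Euclidean spaces is finitely representable in the class $\mathcal C_\theta$,
which is equivalent to the second assertion. $\square$

\hd{6.2.} Next comes Pisier's characterization, now in terms of couples.

\hd{Theorem.} \emph{Let $X$ be a Banach space and $C\ge1$. The following are equivalent.}

(a) \emph{$\|T_X\|\le C\|T\|_\theta$ for every square matrix $T$.}

(b) \emph{$X$ is $C$-isomorphic to a subquotient of an ultraproduct of strictly
$\theta$-Hilbertian spaces.}

(c) \emph{For all $0<\eta<\theta$ and $C'>C$, $X$ is $C'$-isomorphic to a subquotient of a
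strictly $\eta$-Hilbertian space.}

\hd{Proof:} Inequality (1) of the Introduction passes to ultraproducts, subspaces and
quotients, and $\|T\|_\eta$ is continuous in $\eta$. So each of (b) and (c) implies (a).

Assume (a). Let $I$ and $J$ be the unit balls of $X$ and $X^*$, and consider the kernel
$K(\xi,x)=\xi(x)$ as an operator $\ell_1(I)\to\ell_\infty(J)$. It suffices to factor $K$
through a suitable space $Z$. Indeed, suppose that $\xi(x)=\omega_\xi(y_x)$, with
$y_x\in Z$, $\omega_\xi\in Z^*$, $\|y_x\|\le D$ and $\|\omega_\xi\|\le1$. Then
\[
\Big\|\sum c_xx\Big\|=\sup_\xi\Big|\omega_\xi\Big(\sum c_xy_x\Big)\Big|
\le\Big\|\sum c_xy_x\Big\|
\]
for all finite sums. So $y_x\mapsto x$ extends to a contraction from a closed subspace
of $Z$ onto $X$, and $X$ is $D$-isomorphic to the resulting quotient.

For operators from $\ell_1$ to $\ell_\infty$, $\nu_0$ is the supremum of the moduli of the
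entries and $\nu_1$ is the Hilbert space factorization norm. We have $\nu_0\le\nu_1$.

\hd{Claim.} Every finite square submatrix $K'=(\xi_i(x_k))$ of $K$ has norm at most $C$ in
$[\mathcal I_0,\mathcal I_1]_\theta$.

\hd{Proof} (of the claim): Let $t(z)$ be a matrix function, holomorphic in the disc and
continuous on its closure, with $\nu_j^*(t(z))<1$ on the closed arc
$\overline\Gamma_j$. By duality it suffices to show that $|\langle t(0),K'\rangle|\le C$.

At each point of $\overline\Gamma_j$ we can write $t_{ik}=\lambda_iT_{ik}\mu_k$, where
$\lambda_i,\mu_k>0$, $\|\lambda\|_2\le1$, $\|\mu\|_2\le1$ and $N_j(T)<1$. For $j=0$, take
$\lambda_i^2$ and $\mu_k^2$ slightly larger than $\sum_k|t_{ik}|$ and $\sum_i|t_{ik}|$, and
use the Cauchy--Schwarz inequality. For $j=1$ this is the classical description of the
norm dual to $\nu_1$ (see \cite[chap.~2]{Pi86}). The same $\lambda,\mu$ serve at nearby
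points, so we may take them to be step functions on $\T$.

Let $\Lambda_i$ and $M_k$ be outer functions with moduli $\lambda_i$ and $\mu_k$, and
redefine $T_{ik}=t_{ik}/(\Lambda_iM_k)$. This is a bounded holomorphic matrix function,
and $N_j(T(z))\le1$ a.e.\ on $\Gamma_j$. Such functions give the same interpolation norm
as Calder\'on's continuous ones (Peetre \cite[sec.~4]{Pe}), so $\|T(0)\|_\theta\le1$. Also
$\|\Lambda(0)\|_2\le1$ and $\|M(0)\|_2\le1$. Hence
\[
|\langle t(0),K'\rangle|=\Big|\sum_{i,k}\Lambda_i(0)T_{ik}(0)M_k(0)\,\xi_i(x_k)\Big|
\le\|T(0)_X\|\le C.\quad\square
\]

\hd{Proof} (of the theorem, continued): By the claim and sec.~5, each finite submatrix of
$K$ factors through a strictly $\theta$-Hilbertian space, with a constant as close to $C$
as we wish. An ultraproduct of these factorizations is a factorization of $K$ with
constant $C$. This proves (b).

To prove (c), fix $C<D<C'$. By sec.~5, with $\eta$ in place of $\theta$, it is enough to
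show that $K$ has norm at most $D$ in $[\mathcal I_0,\mathcal I_1]_\eta$.

For each finite rectangle $\alpha\subset J\times I$ the claim provides a function
$G_\alpha$ in Calder\'on's class, of norm at most $D$, with $G_\alpha(\theta)=K|_\alpha$.
We extend the matrices by zero. Their entries are bounded by $D$ throughout
$\overline S$. For $w\in\overline S$ put
\[
G_{\alpha,N}(w)=\frac N{\sqrt\pi}\int G_\alpha(w+it)\,e^{-N^2t^2}dt
=\frac N{\sqrt\pi}\int G_\alpha(1+it)\,e^{N^2(1+it-w)^2}dt .
\]
The second expression, which comes from Cauchy's theorem, is entire in $w$. Its norm
$\nu_1$ is bounded on every vertical strip, uniformly in $\alpha$.

Let $G_N$ be the entrywise limit along an ultrafilter which refines the order on the
rectangles. Since ultraproducts of Hilbert spaces are Hilbert spaces, bounds for
$\nu_1$ pass to such limits. This applies also to the Taylor coefficients. So $G_N$ is an
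entire function with values in $\mathcal I_1$, bounded on $\overline S$, and
\[
\nu_0(G_N(w))\le D\quad(w\in\overline S),\qquad \nu_1(G_N(1+it))\le D .
\]

Define $\sigma\in(0,\theta)$ by $\sigma+(1-\sigma)\eta=\theta$. On the lines
$\operatorname{Re}w=\sigma$ and $\operatorname{Re}w=\theta$ the entries of the $G_\alpha$
are uniformly Lipschitz, by Cauchy's estimate. Hence
\[
\sup_t\nu_0\big((G_{2N}-G_N)(\sigma+it)\big)=O(1/N),\qquad
\nu_0(G_N(\theta)-K)=O(1/N).
\]
Now use the functions $w\mapsto G_N(\sigma+(1-\sigma)w)$. They show that in
$[\mathcal I_0,\mathcal I_1]_\e
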